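\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sT}{\mathsf T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp mixing of an irreversible parallel dynamics]{The mixing time of an irreversible parallel dynamics for the low temperature 2d Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-reversible probabilistic cellular automaton of Dai Pra, Scoppola and Scoppola on the $L\times L$ torus, with coupling $k\log L$ and self-interaction $c\log L/L$. Its mixing time was known to be at most $L^{8k}$ when $c>\frac12$ and $k>4c+4$. We find the exact exponent for all $k,c>0$: it is $4k$ if $k<\frac12$ and $4k+4c$ if $k\ge\frac12$. For $k,c>\frac12$ we prove that the mixing time is asymptotic to $\frac{1-\log2}{8c}L^{4k+4c}/\log L$ and we compute the limiting profile of the distance from equilibrium. For $k>\frac34$ and $c>\frac12$ we also obtain the law of the tunneling time.
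\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how fast a parallel, non-reversible spin dynamics reaches equilibrium at low temperature, where it may have to tunnel between two phases.

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$ and $\mathcal S=\{-1,1\}^\Lambda$. The Ising measure $\pi_G$ gives to $\s\in\mathcal S$ a weight $\exp(J\sum\s_x\s_y)$, where the sum runs over nearest neighbors. For a Markov chain on $\mathcal S$ with transition matrix $P$ and stationary measure $\pi$, put
\[
d(t)=\max_\s\|P^t(\s,\cdot)-\pi\|_{TV},\qquad T_{mix}=\min\{t:\ d(t)\le 1/e\}.
\]
For large $J$ the Glauber dynamics has $T_{mix}$ exponentially large in $L$, because it must build an interface around the torus \cite{M}. (Plus boundary conditions remove this obstacle; see \cite{GG} for polynomial mixing in that setting.)

Dai Pra, Scoppola and Scoppola \cite{DSS} studied a probabilistic cellular automaton (PCA) in which each spin feels its left and lower neighbors with strength $J=k\log L$, and its own previous value with strength $q=c\log L/L$. They proved that $\pi$ is close to $\pi_G$ if $k>1$ and $c>2$. Their main theorem states that
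\begin{equation}\label{old}
d(L^{8k})\to0\qquad\text{if } c>\tfrac12\text{ and }k>4c+4 .
\end{equation}
The stationary measure of this PCA is also studied in \cite{LS,PSS}, and its mixing in a fixed volume as the temperature vanishes is discussed in \cite{BJN}. We know of no improvement of \eqref{old}, and of no matching lower bound.

We remove both conditions in \eqref{old} and replace $8k$ by the true exponent. For $k,c>\frac12$, a region which contains that of \eqref{old}, we find the asymptotics of $d(t)$.

The underlying picture is due to \cite{DSS}. Most diagonals of the torus carry a constant spin, and in a moving frame they flip as a whole, like the spins of a directed Ising chain. In \cite{DSS} this is justified by separation of time scales, which requires defects to appear one at a time. For small $k$ many defects are present at once, and we argue differently. Two consecutive configurations of the stationary PCA form an Ising model on the hexagonal lattice, as observed in \cite{ADSST}. The upper bound comes from a logarithmic Sobolev inequality for this model, which we prove by canonical paths \cite{JS} and a bisection in the spirit of \cite{LY}. The lower bound and the exact constant come from an explicit approximate eigenfunction. We split its error into a discrete gradient, which sums to zero, and a remainder controlled by the Dirichlet form. This idea is borrowed from Varadhan's method for non-gradient systems \cite[Chapter 7]{KL}.

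Section \ref{sec:model} contains the definitions and the results, and Section \ref{sec:eq} the equilibrium estimates. Section \ref{sec:pca} states the main lemmas on the dynamics. In Section \ref{sec:mix} we deduce the theorems and then prove the lemmas.

\section{The model and the results}\label{sec:model}

\subsection{The model}
For $\s,\tau\in\mathcal S$ let
\[
H(\s,\tau)=-\sum_{x\in\Lambda}\tau_x\big[J(\s_{x-e_1}+\s_{x-e_2})+q\s_x\big],\qquad
P(\s,\tau)=\frac{e^{-H(\s,\tau)}}{\sum_{\tau'}e^{-H(\s,\tau')}} .
\]
Let $\mu$ be the probability measure proportional to $e^{-H}$ on pairs $\om=(\s,\tau)$. By \cite[Proposition 2.1]{DSS}, both marginals of $\mu$ equal the stationary measure $\pi$ of $P$. Hence $Pf=\mu(f(\tau)\mid\s)$, and the adjoint of $P$ in $L^2(\pi)$ is $P^*f=\mu(f(\s)\mid\tau)$. Exchanging $\s$ with $\tau$ and reflecting $x\mapsto-x$ preserves $H$. So $P^*$ is conjugate to $P$ by this reflection.

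In the coordinates $\s_{m,i}=\s_{(i,m-i)}$ and $\tau_{m,i}=\tau_{(i,m+1-i)}$,
\[
-H=\sum_{m,i}\tau_{m,i}\big[J(\s_{m,i-1}+\s_{m,i})+q\s_{m+1,i}\big].
\]
The $J$-bonds join the $2L$ spins $\om_m=(\s_{m,i},\tau_{m,i})_i$ into a cycle, which we call \emph{ring} $m$. Consecutive rings are joined by $L$ bonds of strength $q$. A bond is \emph{broken} if its two spins differ, and a broken $J$-bond is a \emph{kink}. A ring without kinks is \emph{pure}, and we then write $\om_m\equiv\pm$. The $L$ disjoint paths $\dots,\s_{m,i},\tau_{m,i},\s_{m+1,i},\dots$ are the \emph{columns}. The words even and odd refer to the global spin flip.

\subsection{The results}
Throughout, $k,c>0$ are fixed, $L\to\infty$, and
\[
J=k\log L,\qquad q=\frac{c\log L}{L},\qquad \eps=e^{-4J}=L^{-4k},\qquad K=qL=c\log L .
\]

\begin{theorem}\label{th:exp}
For all $k,c>0$ we have $T_{mix}=L^{\alpha+o(1)}$, where
\[
\alpha=\begin{cases}4k&\text{if }k<\frac12,\\ 4k+4c&\text{if }k\ge\frac12.\end{cases}
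\]
\end{theorem}

The exact time scale is given by
\[
\lambda=\frac{8K\eps}{e^{4K}-1}\sim\frac{8c\log L}{L^{4k+4c}} .
\]

\begin{theorem}\label{th:sharp}
If $k>\frac12$ and $c>\frac12$, then $d(\lfloor s/\lambda\rfloor)\to\frac12e^{-s}$ for every $s>0$. In particular there is no cutoff, and
\[
T_{mix}\sim\frac{1-\log 2}{8c}\,\frac{L^{4k+4c}}{\log L}.
\]
\end{theorem}

Let $\pm\one$ be the constant configurations, and let $T_\one$ be the hitting time of $\one$ starting from $-\one$.

\begin{corollary}\label{cor}
If $k>\frac34$ and $c>\frac12$, then $\|\pi-\pi_G\|_{TV}\to0$. Moreover $\lambda T_\one/2$ converges in law to an exponential variable of mean one, and $\E T_\one\sim L^{4k+4c}/(4c\log L)$.
\end{corollary}

Thus, for any $\eta>0$ and suitable $k,c$, the PCA samples $\pi_G$ approximately in $L^{5+\eta}$ steps. The two theorems of \cite{DSS} together require more than $L^{96}$ steps.

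\begin{remark}
The proof of the upper bound in Theorem \ref{th:exp} applies also to the reversible chain $PP^*$, a version of the shaken dynamics of \cite{ADSST}. So irreversibility does not lower the exponent.
\end{remark}

\begin{remark}
For $k\le\frac12$ or $c\le\frac12$ we determine only the exponent. We expect cutoff when $k<\frac12$ or $c<\frac12$, but we do not prove it.
\end{remark}

We write $C$ for constants that depend only on $k,c$. We write $a\preceq b$ if $a\le L^{o(1)}b$, uniformly in the functions and boundary conditions involved. A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$. Norms of functions are taken with respect to $\pi$ or $\mu$.

\section{The stationary measure at low temperature}\label{sec:eq}

In this section $k\ge\frac12$, so that $\delta:=L^2\eps\le1$. Put
\[
R_0=\Big\lceil\frac{\log L}{(\log\log L)^{1/2}}\Big\rceil,\qquad
R=\Big\lceil\frac{\log L}{(\log\log L)^{1/4}}\Big\rceil,\qquad
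p=e^{-4K}\min(L,e^{2K}).
\]
Then $C^R\preceq1$ and $R/R_0\to\infty$. A stretch of rings is \emph{regular} if it does not contain $R_0$ consecutive impure rings.

The \emph{window} at $m$ consists of the rings $m,\dots,m+R$, and $\kappa_m$ is its number of kinks. For $s=\pm$ let $N_j^s=\#\{i:\s_{j,i}=s\}$ and
\[
\Psi_m^s=\sum_{j=m}^{m+R}e^{-4qN_j^s},\qquad\Psi_m=\min(\Psi_m^+,\Psi_m^-).
\]
We have $e^{-4K}\le\Psi_m\le R+1$, and $\Psi_m\ge1$ if the window contains pure rings of both signs. Let $\mu_m^{\xi\zeta}$ be $\mu$ conditioned on $\om_{m-R}=\xi$ and $\om_{m+2R}=\zeta$.

\begin{lemma}\label{lem:eq}
\begin{itemize}
\item[(a)] Conditionally on all other rings, $R_0$ given consecutive rings are all impure with negligible probability.
\item[(b)] Let $n\le4R$. Conditionally on all other rings, if $\om_a\equiv s$, then the rings $a+1,\dots,a+n$ are all $\equiv s$ with probability $\succeq1$.
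\item[(c)] Let $0\le l\le3$ and $G=(1+\kappa_m)^2\,1_{\{\kappa_m\ge2l\}}$. Then
\[
\mu_m^{++}(\Psi_m^+G)\preceq\delta^le^{-4K},\qquad\mu_m^{+-}(G)\preceq\delta^l,\qquad\mu(\Psi_mG)\preceq\delta^lp .
\]
\item[(d)] The probability that $\om_0$ is impure tends to $0$, and is $\preceq\delta$.
\item[(e)] Let $E$ be a bounded function of the window at $m$ with $\mu_m^{ss'}(E)=0$ for all $s,s'=\pm$. Then $\max_{\xi,\zeta}|\mu_m^{\xi\zeta}(E)|$ is at most a negligible multiple of $\|E\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix two rings $\xi,\zeta$ at distance $n$. A filling of the rings between them has weight $e^{-2J\kappa-2q\beta}$, where $\kappa$ counts its kinks and $\beta$ its broken $q$-bonds. Let $Z_n^{\xi\zeta}$ be the total weight. The all-plus filling shows that $Z_n^{\xi\zeta}\ge e^{-4K}$. Each sign change along a column is a kink or a broken $q$-bond. Hence a filling with at least $N$ such changes has
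\begin{equation}\label{col}
\text{weight}\ \le\ e^{-2qN}e^{-2(J-q)\kappa}.
\end{equation}
Since $e^{-2J}=\sqrt\delta/L$, and the sum of $(C/L)^\kappa$ over one ring is bounded,
\begin{equation}\label{kinks}
\sum_{\text{fillings}}e^{-2(J-q)\kappa}(1+\kappa)^2\,1_{\{\kappa\ge2l\}}\le C^n\delta^l .
\end{equation}
In particular $Z_n^{++}\ge1$ and $e^{-2K}\le Z_n^{+-}\le C^ne^{-2K}$.

Consider the transfer matrix $\sT(\xi,\zeta)=e^{-J\kappa(\xi)-2q\beta(\xi,\zeta)-J\kappa(\zeta)}$. Let $\Pi$ be the coordinate projection on the two pure rings, and let $\theta$ be the Hilbert--Schmidt norm of $\sT-\Pi$. Thus $\theta^2$ is the sum of $e^{-2J(\kappa(\xi)+\kappa(\zeta))-4q\beta}$ over all pairs except $(+,+)$ and $(-,-)$. The pairs with $\beta\ge L/\sqrt K$ contribute at most $Ce^{-4\sqrt K}$. Each remaining pair has a kink. Some other kink of the pair lies within $CL/\sqrt K$ columns of it, since otherwise too many $q$-bonds would be broken on one of its sides. These pairs therefore contribute at most $C\eps L^2/\sqrt K$. So $\theta\le CK^{-1/4}$, and $(C\theta)^{R_0}$ is negligible.

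(a) The fillings without pure rings have total weight at most $C\theta^{R_0-1}$. Divide by $Z\ge e^{-4K}$.

(b) Let $N$ be the number of columns that enter ring $a+n+1$ with sign $-s$. The constant filling has weight $e^{-2qN}$. By \eqref{col} and \eqref{kinks} the total weight is at most $C^ne^{-2qN}$.

(c) With boundary $(+,+)$, at least $L-N_j^+$ columns change sign twice. With boundary $(+,-)$, all columns change sign. So \eqref{col} and \eqref{kinks} give the first two bounds, and they do so for any pure boundary rings that enclose the window and are at distance $n\le3R$.

By (a), up to a negligible error, there are pure rings within distance $R_0$ on both sides of the window. Summing over their positions and signs, we see that the third bound follows from
\begin{equation}\label{int}
\mu(\om_0\equiv+,\ \om_n\equiv-)\preceq p\qquad(n\le3R).
\end{equation}
The left side is at most $\rho_n\rho_{L-n}$, where $\rho_n=Z_n^{+-}/Z_n^{++}$. We know that $\rho_n\preceq e^{-2K}$ for $n\le3R$, and $\rho_n\le1$ for all $n$ by Griffiths' inequality. For any $n\le L$, by (a), at least half of $Z_n^{+-}$ comes from fillings with $\om_a\equiv+$ and $\om_b\equiv-$ for some $a<b\le a+R_0$. Therefore
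\[
Z_n^{+-}\le2\sum_{a,b}Z_a^{++}Z_{b-a}^{+-}Z_{n-b}^{--}\preceq ne^{-2K}Z_n^{++},
\]
and \eqref{int} follows.

(d) Consider the nearest pure rings on the two sides of ring $0$. A run of $r$ impure rings between equal signs has weight at most $\theta^{r+1}$, against weight $1$ for the constant filling. With (a) and \eqref{int}, this bounds the probability by $\sum_{r\ge1}r\theta^{r+1}+o(1)$. The bound $\delta$ follows in the same way from \eqref{col} and \eqref{kinks} with $l=1$.

(e) We can write $Z_{3R}^{\xi\zeta}\mu_m^{\xi\zeta}(E)=v_\xi\sT^{R-1}\hat E\,\sT^{R-1}v'_\zeta$. Here $v_\xi$ and $v'_\zeta$ are vectors of bounded $\ell^2$ norm, and the matrix $\hat E$ has norm at most $(1+\theta)^R\|E\|_\infty$. Let $Q$ be the spectral projection of $\sT$ for its two eigenvalues near $1$. Then $\|Q-\Pi\|$ and $\|\sT(1-Q)\|$ are $O(\theta)$. The vectors $v_+Q$ and $v_-Q$ are within $O(\theta)$ of the two pure basis vectors, so $v_\xi Q$ is a combination of them with bounded coefficients. Hence $v_\xi\sT^{R-1}$ is the same combination of $v_\pm\sT^{R-1}$, up to an error $(C\theta)^{R-1}$. The same holds on the right, and the main terms vanish by assumption.
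\end{proof}

By (a) and (c), the probability that two successive pure rings of opposite signs occur in a given stretch of $n$ rings is $\preceq np$. For $c>\frac12$ we have $Lp=L^{2-4c}$. Let $X(\s)$ be the sign of $\sum_x\s_x$. Using (d) and Markov's inequality we obtain the following.
\begin{equation}\label{phase}
\parbox{0.82\textwidth}{If $c>\frac12$, then with probability $1-o(1)$ the torus is regular, all but $o(L)$ rings are pure, ring $0$ is pure, and all pure rings have sign $X$.}
\end{equation}

\section{The PCA at low temperature}\label{sec:pca}

For a set $V$ of spins, let $\mu_V$, $\Var_V$ and $\Ent_V$ be the expectation, variance and entropy conditionally on the spins outside $V$. We use the two Dirichlet forms
\[
\cE(f)=\sum_{\text{spins }y}\mu(\Var_yf),\qquad\cD(f)=\sum_m\mu(\Var_{\om_m}f).
\]

\subsection{One step of the dynamics}
For a function $f$ on $\mathcal S$, the forms $\cE(f(\s))$ and $\cE(f(\tau))$ agree up to a constant factor. Indeed, both are comparable to $\sum_x\pi[c_x(\nabla_xf)^2]$. Here $\nabla_x$ is the increment under the flip at $x$, and $c_x=\eps$ if the spins at $x$ and $x\pm(e_1-e_2)$ all agree, while $c_x=1$ otherwise. We write $\cE(f)$ for either form.

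The next lemma is a relative of the detectability lemma of \cite{AALV}. See \cite{BCPSV,BR} for other entropy estimates for scan dynamics.

\begin{lemma}\label{lem:step}
We have $\cE(P^*f)\le C(\|f\|_2^2-\|P^*f\|_2^2)$. For $f\ge0$ we have $\cE(\sqrt{P^*f})\le C(\Ent f-\Ent P^*f)$.
\end{lemma}

\begin{proof}
Let $F=\mu(f(\s)\mid\tau)$. For a $\tau$-spin $y$, let $F_y$ be the expectation of $f(\s)$ given $\tau$ and the three neighbors of $y$. It does not depend on $\tau_y$. Since the squared Hellinger distance is at most the relative entropy,
\[
\mu(\Var_y\sqrt F)\le\mu\big[(\sqrt F-\sqrt{F_y})^2\big]\le\mu\big[\Ent(F_y\mid\tau)\big].
\]
Given $\tau$, the $\s$-spins are independent, and each is a neighbor of three $y$'s. By Shearer's inequality, the sum over $y$ is at most $3\mu[\Ent(f\mid\tau)]=3(\Ent f-\Ent F)$. The first claim follows by applying the second to $1+tf$ and letting $t\to0$.
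\end{proof}

\subsection{Functional inequalities}
A \emph{segment} is a set of fewer than $L$ consecutive rings. An inequality on a segment, a ring or an arc refers to its conditional law given arbitrary values of all other spins, with the Dirichlet form restricted to it.

\begin{lemma}\label{lem:ring}
On a ring, and on any arc of a ring, $\Var f\preceq\eps^{-1}\cE(f)$. In particular $\cD(f)\preceq\eps^{-1}\cE(f)$.
\end{lemma}

\begin{lemma}\label{lem:rings}
\begin{itemize}
\item[(a)] On a segment of $n$ rings, $\Var f\le4ne^{2K}\cD(f)$.
\item[(b)] On the torus and on any segment, $\Var f\preceq\cD(f)$ if $k<\frac12$, and $\Var f\preceq e^{4K}\cD(f)$ if $k\ge\frac12$.
\item[(c)] If $k\ge\frac12$, $c>\frac12$ and $f$ is even, then $\Var f\preceq Le^{2K}\cD(f)$ on the torus.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:lsi}
On the torus, $\Ent(g^2)\preceq L^\alpha\cE(g)$. If $k\ge\frac12$, $c>\frac12$ and $g$ is even, then $\Ent(g^2)\preceq L^{4k+1+2c}\cE(g)$.
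\end{lemma}

\subsection{A slow observable}
Let $k\ge\frac12$. For $s=\pm$ and $y\in[-1,1]$ define
\[
\phi_j^s=s\Big(1-2\,\frac{e^{-4qN_j^s}-e^{-4K}}{1-e^{-4K}}\Big),\qquad
F_j(y)=\frac{1+y}2\,\phi_j^++\frac{1-y}2\,\phi_j^- .
\]
At zero temperature, $\phi_j^s$ is the expected final sign of diagonal $j$ when diagonal $j+1$ is frozen at $s$. We resolve the diagonals one after the other and set
\[
\Phi_m=F_m\circ F_{m+1}\circ\dots\circ F_{m+R-1}(0),\qquad u=\sum_m\Phi_m .
\]
By convexity $-1\le\phi_j^-\le\phi_j^+\le1$, and both functions increase with $\s$. So $\Phi_m$ is an increasing odd function of $\s$, bounded by $1$. If $\om_j\equiv s$, then $F_j$ is the constant $s$.

\begin{lemma}\label{lem:slow}
Let $k\ge\frac12$, $t\ge0$ and $z=(\delta+q)(t+L^2)L^{-\alpha}$. Then
\[
\|P^tu-(1-\lambda)^tu\|_2\preceq(\sqrt z+z)\,\|u\|_2 .
\]
\end{lemma}

\section{Mixing time and tunneling time}\label{sec:mix}

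Let $h_t$ be the density with respect to $\pi$ of the chain started from an arbitrary configuration. Then $h_{t+1}=P^*h_t$ and $\Ent h_0\le CL^2\log L$.

\begin{proof}[Proof of Theorem \ref{th:exp}]
Lemmas \ref{lem:step} and \ref{lem:lsi} give
\[
\Ent h_{t+1}\preceq L^\alpha(\Ent h_t-\Ent h_{t+1}).
\]
So the entropy decays at rate at least $L^{-\alpha-o(1)}$, and Pinsker's inequality gives $T_{mix}\preceq L^\alpha$.

For the lower bound, first let $k\ge\frac12$. The operator $P^t-\pi$ has norm $2d(t)$ on $L^\infty$. By reflection the same holds for its adjoint, so by interpolation its norm on $L^2$ is at most $2d(t)$. For $t=\lfloor L^{\alpha-\eta}\rfloor$ with $0<\eta<4c$, Lemma \ref{lem:slow} gives $\|P^tu\|_2\ge(1-o(1))\|u\|_2$. As $\pi(u)=0$, we get $d(t)\ge\frac12-o(1)>1/e$.

Now let $k<\frac12$, so that $q\le e^{-2J}$ for large $L$. By Griffiths' inequality a $J$-bond is broken with probability at most $\frac12(1-\tanh J)\le e^{-2J}$. Also
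\[
\big|P\s_x-\tfrac12(\s_{x-e_1}+\s_{x-e_2})\big|\le C\eps+q\,1_{\{\s_{x-e_1}\ne\s_{x-e_2}\}},
\]
and the right side has mean at most $C\eps$. Let $S_t$ be the random walk with equally likely steps $e_1,e_2$, and let $f_t(\s)=\E\s_{x-S_t}$. Iterating, we get $\|P^t\s_x-f_t\|_1\le Ct\eps$. Two independent copies of $S_t$ lie on the same diagonal, at mean distance at most $\sqrt t$ along it. Hence $\|f_t\|_1\ge\|f_t\|_2^2\ge1-4\sqrt{t\eps}$. Since $|P^t\s_x|\le2d(t)$, we conclude that $T_{mix}\ge1/(C\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Here $\delta+q$ is a negative power of $L$ up to logarithms, and $\|u/L-X\|_2\to0$ by \eqref{phase}. We apply Lemma \ref{lem:slow} for $t\le L^\alpha$. For larger $t$ we use that $P$ is a contraction and that $\lambda L^\alpha\to\infty$. This gives
\begin{equation}\label{decay}
\sup_{t\ge0}\|P^tX-e^{-\lambda t}X\|_2\to0 .
\end{equation}
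Since $X$ is invariant under reflection, the same holds for $P^*$. Starting the chain from the density $1+X$, we obtain $d(t)\ge\frac12e^{-\lambda t}-o(1)$.

For the upper bound fix $0<\eta<2c-1$ and put $t_0=\lceil L^{4k+1+2c+\eta}\rceil$, so that $\lambda t_0\to0$. The even part of $h_t$ is a density that evolves under $P^*$. By Lemma \ref{lem:step} and the second part of Lemma \ref{lem:lsi}, at time $t_0$ it equals $1+o(1)$ in $L^1$. Let $g$ be the ratio of the odd part of $h_{t_0}$ to its even part. Then $g$ is odd, $|g|\le1$ and $\|h_{t_0}-1-g\|_1\to0$.

By Lemma \ref{lem:step} there is $1\le r\le t_0$ such that $f=(P^*)^rg$ satisfies $\cE(f)\le C/t_0$. Apply Lemmas \ref{lem:ring} and \ref{lem:rings}(a) to the segment of all rings except ring $0$:
\[
\|f-\mu(f\mid\om_0)\|_2^2\preceq Le^{2K}\eps^{-1}/t_0\le L^{-\eta}.
\]
The function $\mu(f\mid\om_0)$ is odd and bounded by $1$. So by \eqref{phase} there is $\gamma\in[-1,1]$ with $\|f-\gamma X\|_2\to0$. Now \eqref{decay} gives
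\[
\|h_t-1-\gamma e^{-\lambda t}X\|_1\to0,
\]
uniformly in $t\ge2t_0$ and in the initial configuration. Hence $d(t)\le\frac12e^{-\lambda t}+o(1)$ for these $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lem:eq}(d), some ring is impure with probability $\preceq L\delta=L^{3-4k}$. With \eqref{phase} this gives $\pi(\pm\one)\to\frac12$. The Peierls bound $\pi_G(\{\pm\one\})\ge\exp(-CL^2e^{-8J})$ gives the same limit for $\pi_G$, which proves the first claim.

By stationarity and \eqref{decay}, the chain started at $\pm\one$ is at time $t$ in $\{\one,-\one\}$ with probability $1-o(1)$, and at $\mp\one$ with probability $\frac12(1-e^{-\lambda t})+o(1)$. Both estimates are uniform in $t$. Observe the chain at the multiples of $\lceil a/\lambda\rceil$, with $a>0$ small. The index of the first observation of $\one$ is asymptotically geometric with parameter $\frac12(1-e^{-a})$. By the strong Markov property, this is the first observation at or after $T_\one$ with probability at least $1-a-o(1)$. Letting $a\to0$ gives the limit law. By Theorem \ref{th:sharp}, from any state the chain hits $\one$ within time $C/\lambda$ with probability at least $\frac14$. So $\lambda T_\one$ is uniformly integrable, and the mean converges too.
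\end{proof}

\subsection{Proofs of the lemmas}
We shall use two standard inequalities.

\emph{Paths.} Let $\om^0,\dots,\om^n$ be random configurations such that $\om^{j-1}$ and $\om^j$ agree outside a set $V_j$. Suppose that each $\om^j$ has density at most $D$ with respect to $\mu$. Subtracting $\mu_{V_j}f$ in step $j$ and using Cauchy--Schwarz, we get
\begin{equation}\label{path}
\E\big(f(\om^0)-f(\om^n)\big)^2\le4Dn\sum_j\mu(\Var_{V_j}f).
\end{equation}
The same holds if the expectation and the laws are restricted to an event.

\emph{Decimation.} In a nearest neighbor chain of spins or of rings, mark some elements; frozen ends count as marked. For a free marked element $r$, let $I_r$ be the open interval between its two marked neighbors. Suppose that the marginal of the marked elements satisfies a Poincar\'e inequality with constant $\gamma$ for its single-element heat-bath form. Then
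\begin{equation}\label{dec}
\Var f\le(2+\gamma)\sum_r\mu(\Var_{I_r}f).
\end{equation}
To see this, split the variance by conditioning on the marked elements. Use the independence of the gaps for the conditional variance, and Jensen's inequality for the variance of the conditional mean.

\begin{proof}[Proof of Lemma \ref{lem:ring}]
The measure is an Ising cycle or arc with coupling $J$ and fields bounded by $q$. Let $w=\lceil1/q\rceil$. On an arc of $n\le4w$ spins the fields change the weights by a bounded factor. In zero field, path coupling with weights $\sin\frac{\pi i}{n+1}$ gives a spectral gap of at least $1-\tanh(2J)\cos\frac\pi{n+1}$. So on such arcs the Poincar\'e constant is at most $C\min(w^2,e^{4J})$.

In the remaining cases mark $n\le CK$ spins, at spacings between $w$ and $2w$. Their marginal $\nu$ is an Ising chain with some fields and with couplings $J_r\ge0$. The number $e^{4J_r}$ is the cross ratio of the four partition functions of a gap. Comparing with zero field,
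\[
e^{4J_r}\le C\Big(\frac{1+\tanh^wJ}{1-\tanh^wJ}\Big)^2\le D:=C\big(1+e^{2J}/w\big)^2 .
\]
We claim that $\nu$ has Poincar\'e constant at most $Cn^2D$. Since $D\min(w^2,e^{4J})\le Ce^{4J}$, the lemma then follows from \eqref{dec}.

Let $A,B$ be independent samples of $\nu$. Exchanging their spins on an interval divides $\nu(A)\nu(B)$ by a factor $\exp(J_r(A_i-B_i)(A_j-B_j))\le D$ for each boundary bond $r=\{i,j\}$ of the interval. Unless $\{A,B\}$ is the pair of constant configurations on a cycle, this factor is at most $1$ for some bond. (On an arc, take an end bond.) Starting from the first such bond, replace the spins of $A$ by those of $B$ one at a time. For a given starting bond and step, the exchange is injective. So the intermediate configurations have density at most $D$ on the event that this bond is chosen, and \eqref{path} applies.

For the constant pair, suppose by symmetry that the sum of the fields is nonnegative. Start at a point of the cycle from which all partial sums of the fields are nonnegative, and grow a plus interval inside the minus configuration. Each intermediate configuration has probability at least $\nu(-)/D$, so \eqref{path} applies again. Summing over the at most $n+2$ cases proves the claim.
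\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rings}]
(a) Let $A$ be a sample of the segment. Let $B$ be an independent sample of the same measure with the bonds to the right boundary ring deleted. Then $\Var f\le\E(f(A)-f(B))^2$. Let $\om^j$ agree with $B$ on the first $j$ rings and with $A$ on the others. By \eqref{path} it suffices to bound the density of $\om^j$ by $e^{2K}$. This is clear for $j=0$ and $j=n$.

For the other $j$, write the two laws as $a(x)e^{W(x,y)}b(y)/Z$ and $a(x)e^{W(x,y)}b_0(y)/Z_0$. Here $x$ denotes the first $j$ rings, $y$ the other rings, and $W$ the interaction across the cut. The function $b_0$ is even. The density of $\om^j$ at $(x,y)$ equals
\begin{equation}\label{cut}
\sum_{x',y'}\frac{a(x')b_0(y')}{Z_0}\,e^{W(x,y')+W(x',y)-W(x,y)}
\le e^{2K}\sum_{x',y'}\frac{a(x')b_0(y')}{Z_0}\,e^{-W(x',y')}=e^{2K}.
\end{equation}
The inequality is $st'+s't-st\le2-s't'$, valid for signs, applied to each of the $L$ bonds of the cut. The last equality is the change of variable $y'\to-y'$.

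(b), \emph{case $k<\frac12$.} Flipping one spin changes by $2q$ the field at one site of an adjacent ring. This changes the law of the spin at that site by at most $q$ in total variation. A discrepancy at that site can be made to stop with probability at least $e^{-2J}$ at each step along the ring, in each direction. So the two conditional laws of the adjacent ring can be coupled with at most $q(1+2e^{2J})=o(1)$ discrepancies on average. Path coupling in the Hamming distance shows that the heat-bath dynamics on rings has gap at least $\frac12$.

(b), \emph{case $k\ge\frac12$: segments, and the torus when $c\le\frac12$.} Let $\Delta_n$ be the largest logarithmic cross ratio of the entries of $\sT^n$. We have $\Delta_1\le4K$. By Birkhoff's theorem \cite{Bi}, $\tanh(\Delta/4)$ is submultiplicative over products of positive matrices, so
\[
\tanh(\Delta_n/4)\le(\tanh K)^n\le\exp(-ne^{-2K}).
\]
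Put $\ell=10\lceil e^{2K}\rceil$. Segments of fewer than $3\ell$ rings are covered by (a). On longer segments, and on the torus if $L\ge3\ell$, mark rings at spacings between $\ell$ and $2\ell$. A marked ring then has influence at most $e^{-10}$ on each marked neighbor, so their marginal has Poincar\'e constant at most $2$.

On the torus with $e^{2K}\le L<3\ell$, mark three rings at spacings at least $L/4$. The corresponding $\Delta_n$ are bounded. So the marginal is within constant factors of a product measure, and its Poincar\'e constant is again bounded. In both cases \eqref{dec} and (a) give $\Var f\le Ce^{4K}\cD(f)$.

(c), \emph{and} (b) \emph{on the torus when $k\ge\frac12$, $c>\frac12$.} Let $f_m=\mu(f\mid\om_m)$, and let $a_\pm$ be the values of $f_0$ at $\om_0\equiv\pm$. By (a),
\begin{equation}\label{onering}
\|f-f_m\|_2^2\le4Le^{2K}\cD(f)\qquad\text{for all }m .
\end{equation}
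Take $m=\lfloor L/2\rfloor$. Given any value of $\om_m$, one of the rings $-R_0,\dots,-1$ is pure with probability $1-o(1)$. Applying Lemma \ref{lem:eq}(b) from the leftmost such ring gives $\mu(\om_0\text{ pure}\mid\om_m)\succeq1$. Hence
\[
\min_\pm(f_m-a_\pm)^2\preceq\mu\big((f_m-f_0)^2\mid\om_m\big).
\]
Integrating and using \eqref{onering}, we get
\[
\Var f\preceq(a_+-a_-)^2+Le^{2K}\cD(f).
\]
For even $f$ we have $a_+=a_-$, which proves (c).

Since $Le^{2K}\le e^{4K}$, it remains to show that $(a_+-a_-)^2\preceq e^{4K}\cD(f)$. Let $\Omega_\pm$ be the event that the torus is regular, ring $0$ is pure, and all pure rings have sign $\pm$. By \eqref{phase}, $\mu(\Omega_\pm)\to\frac12$. Take independent samples $A\sim\mu(\cdot\mid\Omega_+)$ and $B\sim\mu(\cdot\mid\Omega_-)$. By \eqref{onering} with $m=0$, it suffices to bound $\E(f(A)-f(B))^2$.

Choose a ring $r$ uniformly at random. Let $\om^j$ agree with $B$ on the rings $r+1,\dots,r+j$ and with $A$ elsewhere. Given $r$, the computation \eqref{cut} with two cuts shows that $\om^j$ has density at most $5e^{4K}$. If $R_0\le j\le L-R_0$, the pure rings of $\om^j$ pass from plus to minus exactly once, within distance $R_0$ of $r$. So, given $m=r+j$, each configuration is a possible value of $\om^{j-1}$ or $\om^j$ for at most $CR_0$ values of $j$. As in \eqref{path},
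\[
\E\big(f(A)-f(B)\big)^2\le L\cdot\frac{CR_0e^{4K}}L\sum_m\mu\big[(f-\mu_{\om_m}f)^2\big]\preceq e^{4K}\cD(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lsi}]
Let $\nu$ be a measure and $V$ a set of spins such that $\nu(\om_V\mid\om_{V^c})\le e^D\nu(\om_V)$. We first show that
\begin{equation}\label{bis}
\Ent(g^2)\le\nu\big[\Ent(g^2\mid\om_V)\big]+\nu\big[\Ent_V\big((g-\nu g)^2\big)\big]+(D+3)\Var g .
\end{equation}
Put $G=\nu(g^2\mid\om_V)^{1/2}$, so that $\Ent(g^2)=\nu[\Ent(g^2\mid\om_V)]+\Ent(G^2)$. Put also $\tilde G=\nu((g-\nu g)^2\mid\om_V)^{1/2}$ and $v=G-|\nu g|$. Then $|v|\le\tilde G$ and $\nu(\tilde G^2)=\Var g$.

Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent((v+a)^2)\le\Ent(v^2)+2\nu(v^2)$ for every constant $a$. Consider the formula $\Ent(v^2)=\sup\{\nu(v^2\psi):\nu(e^\psi)\le1\}$. Replacing $\psi$ by its positive part gives $\Ent(v^2)\le\Ent(\tilde G^2)+\nu(\tilde G^2)$. Therefore $\Ent(G^2)\le\Ent(\tilde G^2)+3\Var g$.

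Finally, for a density $F$ and $\nu'=F\nu$, conditioning reduces entropy, so
\[
\nu[\Ent_VF]=\nu'\Big[\log\frac{\nu'(\om_V\mid\om_{V^c})}{\nu(\om_V\mid\om_{V^c})}\Big]\ge\Ent\big(\nu(F\mid\om_V)\big)-D .
\]
Taking $F$ proportional to $(g-\nu g)^2$ completes the proof of \eqref{bis}.

Apply \eqref{bis} to a ring, with $V$ a single spin and $D=CJ$. The second term is at most $CJ\,\nu(\Var_Vg)$, by the two-point logarithmic Sobolev inequality. The first term is an entropy on an arc. Apply \eqref{bis} to it, with $V$ the middle spin. Given this spin the two halves are independent, so the entropy tensorizes and we can iterate. There are $O(\log L)$ generations. The arcs of one generation are disjoint, and each spin is used as $V$ once. By Lemma \ref{lem:ring} we obtain $\Ent(g^2)\preceq\eps^{-1}\cE(g)$ on a ring.

Now repeat the procedure on the torus, with $V$ a ring and $D=8K$. The second terms in \eqref{bis} add up to $\preceq\eps^{-1}\cE(g)$. The variances are bounded by Lemmas \ref{lem:ring} and \ref{lem:rings}(b), which gives the first claim. For the second claim, use Lemma \ref{lem:rings}(c) in the first step and Lemma \ref{lem:rings}(a) in all later steps.
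\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slow}]
Put $\bar\delta=\delta+q$, $r_+=4K\eps/(1-e^{-4K})$ and $r_-=e^{-4K}r_+=\lambda/2$.

\emph{Step 1: the norm of $u$.} By the FKG inequality, $\mu(\Phi_m\Phi_{m'})\ge0$ for all $m,m'$. Fix $\eta>0$ and suppose that $|m-m'|\le L^{-\eta}\min(L,e^{2K})$. By Lemma \ref{lem:eq}(d) and the observation before \eqref{phase}, with probability $1-o(1)$ the rings $m$ and $m'$ are pure and have the same sign. In that case $\Phi_m\Phi_{m'}=1$. Hence
\begin{equation}\label{norm}
\|u\|_2^2\succeq L\min(L,e^{2K})=Lp\,e^{4K}.
\end{equation}

\emph{Step 2: one diagonal.} Let $\bar\phi_j^s$ be the conditional mean, given $\s$, of $\phi_j^s$ evaluated at $(\tau_{j,i})_i$ in place of $(\s_{j,i})_i$. Define $\bar F_j$ and $\bar\Phi_m$ from $\bar\phi$ as $F_j$ and $\Phi_m$ were defined from $\phi$. The diagonals of $\tau$ are independent given $\s$, and $\Phi_m$ is affine in each pair $(\phi_j^+,\phi_j^-)$. Hence $Pu=\sum_m\bar\Phi_m$. Moreover
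\[
\phi_j^s-\bar\phi_j^s=\frac{2s\,e^{-4qN_j^s}}{1-e^{-4K}}\Big(\prod_i\psi_i-1\Big),\qquad
\psi_i=\mu\big(e^{-qs(2\tau_{j,i}-\s_{j,i-1}-\s_{j,i})}\,\big|\,\s\big).
\]
If $\s_{j,i-1}=\s_{j,i}=a$, then $\psi_i=1+4q\eps sa\,(1+O(q))$. If these two spins differ, then $\psi_i=\cosh(q\s_{j+1,i}-2qs)/\cosh q$. This is exactly $1$ when $\s_{j+1,i}=s$, and $1+O(q^2)$ otherwise. Let $n_j^s$ be the number of $i$ with $\s_{j,i-1}\ne\s_{j,i}$ and $\s_{j+1,i}=-s$. We obtain
\begin{align}
|\phi_j^s-\bar\phi_j^s|&\le Ce^{-4qN_j^s}\,(q^2n_j^s+K\eps),\label{gen}\\
\phi_j^s-\bar\phi_j^s&=2a\,r_+e^{-4qN_j^s}\,(1+O(q))\qquad\text{if }\om_j\equiv a .\label{pure}
\end{align}

\emph{Step 3: the local error.} Let $Y_m$ be the sign of the first pure ring among $m,\dots,m+R-1$, and $Y_m=0$ if there is none. Put $\nabla_m=Y_m-Y_{m+1}$ and
\[
E_m=\Phi_m-\bar\Phi_m-2r_-\Phi_m-(r_+-r_-)\nabla_m .
\]
This is a bounded odd function of the window at $m$. Since $\sum_m\nabla_m=0$, we have $\sum_mE_m=(1-\lambda-P)u$. We claim that, when the window is regular,
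\begin{equation}\label{point}
|E_m|\preceq\Psi_m\times\begin{cases}q\eps&\text{if }\kappa_m=0,\\ \eps&\text{if no two adjacent rings of the window are impure},\\ q^2\kappa_m&\text{otherwise}.\end{cases}
\end{equation}
Let $y_j=F_j\circ\dots\circ F_{m+R-1}(0)$, with $y_{m+R}=0$. Let $d_j\in[0,1]$ be the slope of $\bar F_j$. By \eqref{pure}, $d_j\le Cr_+\le Cq$ if ring $j$ is pure. Telescoping gives
\begin{equation}\label{tel}
\Phi_m-\bar\Phi_m=\sum_{j=m}^{m+R-1}\Big(\prod_{i=m}^{j-1}d_i\Big)\sum_{s=\pm}\frac{1+sy_{j+1}}2\,(\phi_j^s-\bar\phi_j^s).
\end{equation}
The terms with $j>m+R/2$ are negligible, because they contain at least $\lfloor R/2R_0\rfloor$ slopes of pure rings.

For the other $j$ there is a pure ring among $j+1,\dots,m+R-1$. We iterate the inequality $1-sF_i(y)\le3e^{-4qN_i^s}+(1-sy)$ up to that ring, where the last term can be dropped. This gives
\begin{equation}\label{near}
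1-sy_{j+1}\le3\Psi_m^s\quad\text{and likewise}\quad 1-s\Phi_m\le3\Psi_m^s\qquad(s=\pm).
\end{equation}
Let $s$ attain the minimum in $\Psi_m$. In the inner sum of \eqref{tel}, the term $s$ has a factor $e^{-4qN_j^s}\le\Psi_m$ by \eqref{gen}, and the term $-s$ has a factor $1-sy_{j+1}\le3\Psi_m$. So the inner sum is at most $C\Psi_m(q^2\kappa_m+K\eps)$.

The contribution $q^2\kappa_m$ is absent if ring $j$ is pure. It is also absent if $\om_{j+1}\equiv s'$, because then only the term $s'$ is present and $n_j^{s'}=0$. Also $|\nabla_m|\le2\Psi_m$ and $r_-\le r_+\Psi_m$. As $\eps\le q^2$, this proves the last two cases of \eqref{point}.

If $\kappa_m=0$, then by \eqref{pure} the term $j=m$ of \eqref{tel} equals $2r_-\Phi_m+(r_+-r_-)\nabla_m$ up to a factor $1+O(q)$. All other terms contain $d_m\le Cq$. This proves the first case.

Let $\cF$ be the event that the window has exactly two impure rings, which are adjacent and have two kinks each. Outside $\cF$, the third case of \eqref{point} requires $\kappa_m\ge6$. Since $q^2\delta=K^2\eps$, parts (a) and (c) of Lemma \ref{lem:eq} give
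\begin{gather}
\mu(E_m^2;\cF^c)\preceq\bar\delta\eps^2p,\qquad\mu(E_m^2;\cF)\preceq\eps^2p,\label{L2}\\
\mu_m^{++}|E_m|\preceq\bar\delta\eps e^{-4K},\qquad\mu_m^{+-}|E_m|\preceq\bar\delta\eps .\label{L1}
\end{gather}

\emph{Step 4: removing the slow part of the error.} By \eqref{near} and Lemma \ref{lem:eq}, $\mu_m^{++}(\Phi_m)\to1$ and $|\mu_m^{++}(\nabla_m)|\preceq e^{-4K}$. We also have $\mu_m^{+-}(\nabla_m)\succeq1$. Indeed, the pure filling that changes sign between $m$ and $m+1$ has probability $\succeq1$. On the other hand, on a regular window $\nabla_m<0$ forces three sign changes in every column, and by \eqref{col} and \eqref{kinks} this has probability $\preceq e^{-4K}$.

We can therefore solve a $2\times2$ linear system and find $a_1,a_2$, independent of $m$, such that
\[
E_m'=E_m-a_1\Phi_m-a_2\nabla_m
\]
has mean zero under $\mu_m^{++}$ and $\mu_m^{+-}$. By \eqref{L1} and Cramer's rule, $|a_1|\preceq\bar\delta\eps e^{-4K}$ and $|a_2|\preceq\bar\delta\eps$. Since $E'_m$ is odd, Lemma \ref{lem:eq}(e) applies to it. Since $\mu(\nabla_m^2)\preceq p$, the bounds \eqref{L2} hold for $E'_m$ too. Finally,
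\begin{equation}\label{split}
(1-\lambda-P)u=a_1u+\sum_mE'_m .
\end{equation}

\emph{Step 5: the fast part.} Let $f$ be any function of $\om$, and let $\cE_m(f)$ be the part of $\cE(f)$ coming from the rings within distance $2R$ of $m$. Let $\cG$ be the event that one of the $R_0$ rings ending at $m-R$ is pure. On $\cG$ let $l$ be the last such ring, and let $g$ be the value of $f$ after the rings $l+1,\dots,m+2R-1$ have been made equal to ring $l$. Outside $\cG$ put $g=0$.

For each value of $l$ we replace these rings one at a time. By Lemma \ref{lem:eq}(b) all intermediate configurations have density $\preceq1$. So $\|g\|_2\preceq\|f\|_2$, and by \eqref{path} and Lemma \ref{lem:ring},
\begin{equation}\label{sweep}
\mu\big((f-g)^2;\cG\big)\preceq\eps^{-1}\cE_m(f).
\end{equation}

On $\cF$ we gain a factor $\delta$. One of the two impure rings has a pure neighbor in the window, of sign $s$, say. Let $\om^*$ be obtained by shrinking the arc of spins $-s$ of that ring from one end, one spin at a time, until it disappears. Every second flip repairs a $q$-bond to the pure neighbor, and each other flip breaks at most one $q$-bond. So the weight never drops below $e^{-2q}$ times its initial value. The path has at most $2L$ steps, and each step is used by at most $CL$ initial configurations for a given position of the impure rings. Hence
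\[
\mu\big((f(\om)-f(\om^*))^2;\cF\big)\preceq L^2\cE_m(f)=\delta\eps^{-1}\cE_m(f).
\]
Moreover $\mu(\om)\le C\eps\mu(\om^*)$, and each $\om^*$ has at most $CRL^2$ preimages. So on $\cF$ the configuration $\om^*$ has density $\preceq\delta$. Neither $g$ nor $\cG$ depends on the window. Applying \eqref{sweep} at $\om^*$, we obtain
\begin{equation}\label{sweep2}
\mu\big((f-g)^2;\cF\cap\cG\big)\preceq\delta\eps^{-1}\cE_m(f).
\end{equation}

The function $g$ does not depend on the rings strictly between $m-R$ and $m+2R$. So $\mu(E'_mg)$ is a negligible multiple of $\|f\|_2$, by Lemma \ref{lem:eq}(e). The same is true of $\mu(E'_mf;\cG^c)$, by Lemma \ref{lem:eq}(a). Cauchy--Schwarz with \eqref{L2}, \eqref{sweep} and \eqref{sweep2} gives
\[
|\mu(E'_m(f-g);\cG)|\preceq\sqrt{\bar\delta\eps p\,\cE_m(f)} .
\]
We sum over $m$, using $\sum_m\cE_m\preceq\cE$. By \eqref{norm}, $L\eps p\preceq L^{-\alpha}\|u\|_2^2$. So \eqref{split} yields, for every $f$ on $\mathcal S$,
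\begin{equation}\label{weak}
\big|\pi\big(f\cdot(1-\lambda-P)u\big)\big|\preceq\Big(\sqrt{\bar\delta L^{-\alpha}\cE(f)}+\bar\delta L^{-\alpha}\|f\|_2\Big)\|u\|_2 .
\end{equation}

\emph{Step 6: conclusion.} We have
\[
(1-\lambda)^tu-P^tu=\sum_{r=0}^{t-1}(1-\lambda)^{t-1-r}P^r(1-\lambda-P)u .
\]
Test this against a function $f$ with $\|f\|_2=1$, and apply \eqref{weak} to each $f_r=(P^*)^rf$. By Lemma \ref{lem:step}, $\sum_{r\ge1}\cE(f_r)\le C$, and trivially $\cE(f_0)\le CL^2$. Hence $\sum_{r<t}\sqrt{\cE(f_r)}\le C\sqrt{t+L^2}$, and the lemma follows.
\end{proof}

\end{document}
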